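# Eichler cohomology for complex weights and arbitrary multiplier systems

Claude

*Autonomous unpublished manuscript*

**Abstract** The theorem of Knopp and Mawi, in the form given to it by Neururer, is a duality between cusp forms and Eichler cohomology with coefficients of polynomial growth. We prove a duality theorem for every cofinite Fuchsian group, every complex weight and every finite-dimensional multiplier system. Cusp forms are dual to the cohomology exactly when the multipliers of parabolic elements have all their eigenvalues on the unit circle. In all other cases the cohomology is infinite-dimensional, and it pairs non-degenerately with an explicit larger space of automorphic forms. For groups of infinite covolume we show that the cohomology is zero or infinite-dimensional, and we determine which.

## 1 Introduction

Let $\Gamma\subseteq \mathrm{SL}_2(\mathbb R)$ be a Fuchsian group containing $-I$, and let $\rho:\Gamma\to \mathrm{GL}_n(\mathbb C)$ be a multiplier system of weight $r$. For integral weights, Eichler [7] described automorphic forms by cocycles with values in polynomials. To reach real weights, Knopp [11] replaced the polynomials by the space $\mathcal P$ of holomorphic functions of polynomial growth on the upper half plane. The scalar case of the following theorem was conjectured and partly proved in [11], and completed by Knopp and Mawi [13]. The vector-valued case in this generality is due to Neururer [16].

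**Theorem 1** (Knopp–Mawi, Neururer) *Let $\Gamma$ be cofinite with cusps, $r$ real and $\rho$ unitary. If $n=1$ or $r\neq1$, then*
$$S_{2-r}(\Gamma,\overline\rho)\cong H^1_{r,\rho}(\Gamma,\mathcal P).$$

Neururer pairs the two spaces by integrating along the sides of a fundamental polygon. He shows by spectral theory that the pairing is perfect for $1\neq r<2$.

Several variants are known. Choi and Lim [5] treat unitary vector-valued multipliers on subgroups of $\mathrm{SL}_2(\mathbb Z)$. For such subgroups and real weights, Knopp and Raji [14] and Raji [18] allow scalar multipliers that need only be unitary on parabolic elements. Gerbelli-Gauthier and Venkatesh [10], building on Bunke and Olbrich [4], find the dimension of the first cohomology of a lattice in a finite cover of $\mathrm{SL}_2(\mathbb R)$, with coefficients in the distribution vectors of an irreducible representation. Bruggeman, Choie and Diamantis [2] allow complex weights and non-unitary scalar multipliers, but their isomorphism theorems use smaller modules than $\mathcal P$.

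In this article we keep the module $\mathcal P$ and remove all hypotheses on $r$ and $\rho$. Put $\rho^\vee={}^t\rho^{-1}$. Following [9], we call $\rho$ *non-expanding* if, for each parabolic $\sigma\in\Gamma$ of trace $2$, all eigenvalues of $\rho(\sigma)$ have absolute value $1$. Otherwise we call it *expanding*.

At a cusp, an automorphic form splits into components according to these eigenvalues. Let $\widehat S_{2-r}(\Gamma,\rho^\vee)$ be the space of holomorphic automorphic forms whose components for the eigenvalues of absolute value $1$ vanish at the cusps. Nothing is required of the other components.

**Theorem 2** *Let $\Gamma$ be cofinite, $r\in\mathbb C$, and let $\rho$ be any multiplier system of weight $r$.*

(i) *The pairing of Definition 3,*
$$\widehat S_{2-r}(\Gamma,\rho^\vee)\times H^1_{r,\rho}(\Gamma,\mathcal P)\to\mathbb C,$$
*is non-degenerate in both variables.*

(ii) *If $\rho$ is non-expanding, then $\widehat S_{2-r}(\Gamma,\rho^\vee)=S_{2-r}(\Gamma,\rho^\vee)$ and the pairing is perfect:*
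$$H^1_{r,\rho}(\Gamma,\mathcal P)\cong S_{2-r}(\Gamma,\rho^\vee)^*.$$

(iii) *If $\rho$ is expanding, then both spaces in* (i) *are infinite-dimensional. In particular, the cohomology is not dual to the cusp forms.*

On cusp forms our pairing is Neururer's, up to a constant. Part (ii) contains the weight $1$ case that is missing from [16]. It also covers non-unitary multipliers with Jordan blocks at the cusps, as in [12]. Part (iii) shows that the hypothesis of (ii) cannot be weakened. A multiplier system of non-real weight is always expanding (Corollary 2), so the larger space is unavoidable for such weights.

The remaining Fuchsian groups are covered by the next theorem.

**Theorem 3** *Let $\Gamma$ have infinite covolume, and let $r$ and $\rho$ be arbitrary. If $\Gamma$ is elementary, or if $\Gamma$ is finitely generated and $\rho$ is non-expanding, then $H^1_{r,\rho}(\Gamma,\mathcal P)=0$. In every other case this space is infinite-dimensional.*

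Thus a non-elementary Fuchsian group has finite-dimensional cohomology if and only if it is finitely generated and $\rho$ is non-expanding. For groups without cusps there are related results with principal series coefficients in [4, 17].

The proof of Theorem 2 has three steps. In Sect. 2 we extend the pairing to $\widehat S$ by letting each component of a form approach a cusp in a direction in which it decays. A Cauchy transform then gives non-degeneracy in the first variable. In Sect. 3 we prove a criterion for an automorphic integral to lie in $\mathcal P$, which holds even when $\rho$ grows exponentially. Finally, Serre duality for a descending chain of vector bundles produces an integral that satisfies the criterion.

The reduction to a $\bar\partial$-equation is taken from [16]. The bundles are modifications of Deligne's canonical extension [6]; see [19] for vector bundles attached to vector-valued forms. Serre duality is used for a similar purpose by Bruinier and Funke [3].

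### 1.1 Preliminaries

Let $\mathcal H=\{z=x+iy: y>0\}$ and $\overline\Gamma=\Gamma/\{\pm I\}$. We say that $\Gamma$ is torsion-free if $\overline\Gamma$ is. Let $V=\mathbb C^n$ with $n\ge1$, equipped with the *bilinear* form $\langle a,b\rangle=\sum a_ib_i$.

For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\mathbb R)$ and $F:\mathcal H\to V$, put $j(A,z)=cz+d$ and $F|_rA(z)=j(A,z)^{-r}F(Az)$, using the principal branch. A map $\rho:\Gamma\to\mathrm{GL}(V)$ is a *multiplier system of weight $r\in\mathbb C$* if
$$F|\gamma=\rho(\gamma)^{-1}F|_r\gamma$$
defines a right action of $\overline\Gamma$. Then $\rho^\vee$ is a multiplier system of weight $2-r$. Functions named $f$ will always carry the action of weight $2-r$ with multiplier $\rho^\vee$, so that
$$\gamma^*\big(\langle f,F\rangle\,dz\big)=\langle f|\gamma,F|\gamma\rangle\,dz.\tag{1}$$

We measure growth by
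$$\mu(z)=\frac{1+|z|^2}{y}=2\cosh \operatorname{dist}(i,z),\qquad \|F\|(z)=y^{\operatorname{Re}r/2}|F(z)|.$$
The quantities $y^{\pm1}$ and $|z|^{\pm1}$ are at most $\mu(z)$. For fixed $A$ we have, uniformly in $z$ and $F$,
$$\mu(Az)\asymp\mu(z),\qquad \big\|F|_rA\big\|(z)\asymp\|F\|(Az).\tag{2}$$

For a cusp $q$, choose $A_q\in\mathrm{SL}_2(\mathbb R)$ such that $A_q\infty=q$ and $\sigma_q=A_q\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)A_q^{-1}$ generates the stabiliser of $q$ in $\overline\Gamma$. The sets $A_q\{y>Y\}$ are the *horodiscs* at $q$. Put $F_q=F|_rA_q$, $f_q=f|_{2-r}A_q$ and $M_q=\rho(\sigma_q)$. Then
$$(F|\sigma_q)_q(z)=M_q^{-1}F_q(z+1),\qquad (f|\sigma_q)_q(z)={}^tM_q\,f_q(z+1).\tag{3}$$
The branches in (3) are checked by letting $z\to i\infty$.

Write $V=V_q^0\oplus V_q^+\oplus V_q^-$. The summands collect the generalised eigenspaces of $M_q$ for eigenvalues of absolute value $=1$, $>1$ and $<1$, respectively. Let $\pi_q^0,\pi_q^+,\pi_q^-$ be the projections.

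**Definition 1** Let $f:\mathcal H\to V$ be holomorphic and $\Gamma$-invariant. It belongs to $\widehat S=\widehat S_{2-r}(\Gamma,\rho^\vee)$ if, for every cusp $q$ and every $v\in V_q^0$,
$$\langle f_q(z),v\rangle\to0\quad\text{as }y\to\infty,\text{ uniformly for bounded }x.$$
It belongs to the space of *cusp forms* $S=S_{2-r}(\Gamma,\rho^\vee)$ if this holds for every $v\in V$.

For $\gamma\in\Gamma$ we may take $A_{\gamma q}=\gamma A_q$. Then $F_{\gamma q}$ is a fixed scalar multiple of $\rho(\gamma)(F|\gamma)_q$, and similarly for $f$. Hence $M_{\gamma q}=\rho(\gamma)M_q\rho(\gamma)^{-1}$ and $V^0_{\gamma q}=\rho(\gamma)V_q^0$.

Passing to a subgroup $\Gamma'\ni-I$ of finite index replaces $M_q$ by a power and leaves $V_q^0$ unchanged. So $\widehat S(\Gamma)\subseteq\widehat S(\Gamma')$, and the trace $\operatorname{Tr}f=\sum_{\delta\in\Gamma'\backslash\Gamma}f|\delta$ maps $\widehat S(\Gamma')$ to $\widehat S(\Gamma)$. If $\Gamma$ is finitely generated, Selberg's lemma provides such a $\Gamma'$ that is torsion-free.

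Write $M_q=e^{2\pi iL_q}$, where $L_q$ is a polynomial in $M_q$ whose eigenvalues have real part in $[0,1)$. With $t=e^{2\pi iz}$, functions invariant under $\sigma_q$ take the form
$$F_q(z)=e^{2\pi iL_qz}\tilde F_q(t),\qquad f_q(z)=e^{-2\pi i\,{}^tL_qz}\tilde f_q(t),$$
and
$$\langle f_q,F_q\rangle\,dz=\langle\tilde f_q,\tilde F_q\rangle\frac{dt}{2\pi it}.\tag{4}$$
For bounded $x$ and $y\geq1$ we have
$$|e^{2\pi iL_qz}|\ll y^n,\qquad |e^{-2\pi iL_qz}|\ll|t|^{-\kappa}\quad\text{for some }\kappa<1.\tag{5}$$

**Lemma 1** *Let $f$ be holomorphic and invariant, and let $W$ be $V$ or $V_q^0$. The limit in Definition 1 holds for all $v\in W$ if and only if $\langle\tilde f_q(t),v\rangle=O(t)$ for all $v\in W$. In that case the decay is exponential.*

*Proof* The space $W$ is stable under $L_q$, so sufficiency and exponential decay follow from (5).

Conversely, if the limit holds, then $\langle\tilde f_q(t),v\rangle=\langle f_q(z),e^{2\pi iL_qz}v\rangle=O(y^n)$. So this function is holomorphic at $t=0$. Call its value there $\ell(v)$. By (5) we get $\ell(e^{2\pi L_qy}v)\to0$ as $y\to\infty$. This is an exponential polynomial in $y$ whose exponents have non-negative real part, so it vanishes identically. Thus $\ell=0$. □

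### 1.2 Cohomology

**Definition 2** Let $\mathcal P_N$ be the space of holomorphic $F:\mathcal H\to V$ with $\|F\|\ll\mu^N$, and let $\mathcal P=\bigcup_N\mathcal P_N$. A *cocycle* is a map $\phi:\Gamma\to\mathcal P$ with $\phi(\gamma\delta)=\phi(\gamma)|\delta+\phi(\delta)$. For any function $F$ we write $dF(\gamma)=F|\gamma-F$. The space $H^1_{r,\rho}(\Gamma,\mathcal P)$ consists of the cocycles modulo the *coboundaries* $dF$ with $F\in\mathcal P$.

Membership in $\mathcal P$ is equivalent to Knopp's condition $|F(z)|<K(|z|^A+y^{-B})$. Each $\mathcal P_N$ is $\Gamma$-stable by (2), and every cocycle factors through $\overline\Gamma$. Since $\mathcal P$ is a complex vector space, restriction to a subgroup of finite index is injective on $H^1$.

We use the following result [11, Proposition 9], which Knopp attributes to B. A. Taylor: *if $n=1$, $|\epsilon|=1$ and $h\in\mathcal P$, then $\epsilon g(z+1)-g(z)=h(z)$ has a solution $g\in\mathcal P$.* One-sided averages, as in [2, 11], give the other cases that we need.

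**Proposition 1** *If $\sigma\in\Gamma$ is parabolic or hyperbolic, then $g\mapsto g|\sigma-g$ maps $\mathcal P$ onto $\mathcal P$.*

*Proof* We may replace $\sigma$ by $\sigma^{-1}$ and conjugate by an operator $|_rA$. Then $\sigma$ acts by $Ug(z)=M^{-1}g(z+1)$ or by $Ug(z)=M^{-1}g(\lambda z)$, where $\lambda>1$ and $M$ is a constant matrix. By putting $M$ in triangular form and solving one coordinate at a time, we reduce to $n=1$. The equation $Ug-g=h$ has the formal solutions
$$-\sum_{m\ge0}U^mh\qquad\text{and}\qquad\sum_{m\geq1}U^{-m}h.$$

Let $\sigma$ be parabolic. The case $|M|=1$ was quoted above. If $|M|\ne1$, one of the two series converges to an element of $\mathcal P$, because $\mu(z+m)\le2(1+m^2)\mu(z)$.

Let $\sigma$ be hyperbolic and $|h|\ll\mu^N$. The function $a=z/(z+i)$ satisfies $|a|\le\min(1,|z|)$ and $|1-a|\le\min(1,|z|^{-1})$. Expanding $1=(a+(1-a))^{2K}$ gives $h=(1-a)^Kh_1+a^Kh_2$ with holomorphic $h_1,h_2\ll\mu^N$. Use the first series for the first summand and the second series for the second. Since $\mu(\lambda^{\pm m}z)\le\lambda^m\mu(z)$, the $m$-th terms are
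$$\ll|M|^{\mp m}\lambda^{(N-K)m}\mu(z)^{N+K}.$$
For large $K$, both series converge to elements of $\mathcal P$. □

## 2 The pairing

In this section $\Gamma$ is cofinite. Let $f\in\widehat S$ and $h\in\mathcal P$. The integral of $\langle f,h\rangle\,dz$ along a geodesic ending at a cusp $q$ may diverge. However, (3) gives
$$\langle f_q(z+m),v\rangle=\langle f_q(z),M_q^{-m}v\rangle,$$
and for $v\in V_q^\pm$ this decays exponentially as $m\to\pm\infty$. For $z_0=A_qw$ we can therefore define
$$\int_{z_0}^q\langle f,h\rangle\,dz=\int_w^{w+i\infty}\langle f_q,\pi_q^0h_q\rangle\,dz+\int_w^{w+\infty}\langle f_q,\pi_q^+h_q\rangle\,dz+\int_w^{w-\infty}\langle f_q,\pi_q^-h_q\rangle\,dz.\tag{6}$$
The first path is a vertical ray and the other two are horizontal rays. All three integrals converge absolutely.

**Lemma 2** *The integral* (6) *is independent of $A_q$ and has the following properties.*

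(a) $\int_{z_0}^q=\int_{z_0}^{z_1}+\int_{z_1}^q$ *for $z_0,z_1\in\mathcal H$.*

(b) $\int_{\gamma z_0}^{\gamma q}\langle f,h\rangle\,dz=\int_{z_0}^q\langle f,h|\gamma\rangle\,dz$ *for $\gamma\in\Gamma$.*

(c) *If $f$ is a cusp form, it equals the ordinary integral along the geodesic.*

*Proof* By Proposition 1, write $h=g|\sigma_q-g$ with $g\in\mathcal P$. Let $\pi$ be one of the three projections and $\psi=\langle f_q,\pi g_q\rangle$. By (3), the corresponding integrand in (6) is $\psi(z+1)-\psi(z)$. Cauchy's theorem and the decay of $\psi$ show that its integral is $-\int_w^{w+1}\psi\,dz$. Adding the three terms gives
$$\int_{z_0}^q\langle f,h\rangle\,dz=-\int_{z_0}^{\sigma_qz_0}\langle f,g\rangle\,dz.\tag{7}$$

The right side does not involve $A_q$. By (1), its derivative in $z_0$ is $-\langle f,h\rangle(z_0)$, which proves (a). Part (b) follows from (1), (7) and $\sigma_{\gamma q}=\gamma\sigma_q\gamma^{-1}$. For a cusp form, the computation on the vertical ray is valid with the identity in place of $\pi$. This proves (c). □

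Let $\mathcal F$ be a convex fundamental polygon with finitely many sides, where elliptic fixed points on the boundary count as vertices. Write its oriented boundary as
$$\partial\mathcal F=\sum_m(s_m-\alpha_ms_m),$$
with sides $s_m$ and side pairings $\alpha_m\in\Gamma$.

**Definition 3** For $f\in\widehat S$ and a cocycle $\phi$, put
$$(f,\phi)=-\sum_m\int_{s_m}\langle f,\phi(\alpha_m)\rangle\,dz,$$
where an end of $s_m$ at a cusp is interpreted by (6).

By Lemma 2(c), this extends the pairing of [16, Definition 4 and §4.1], with the constant $C_{2-r}$ omitted.

We next express the pairing as an area integral. Write $\bar\partial=\partial/\partial\bar z$. Let $\mathcal D$ be the space of smooth $\omega:\mathcal H\to V$ that have compact support mod $\Gamma$ and satisfy $\omega=\overline{j(\gamma,\cdot)}^{\,-2}\,\omega|\gamma$ for all $\gamma\in\Gamma$. For $\omega\in\mathcal D$ put
$$[f,\omega]=\int_{\Gamma\backslash\mathcal H}\langle f,\omega\rangle\,d\bar z\wedge dz.$$

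**Definition 4** An *adapted primitive* of a cocycle $\phi$ is a smooth function $G:\mathcal H\to V$ such that $dG=\phi$ and, for every cusp $q$, $G$ agrees with some $g^q\in\mathcal P$ on a horodisc at $q$.

In this situation $\bar\partial G\in\mathcal D$. The functions $g^q$ are determined by $G$, and they satisfy $g^{\gamma q}|\gamma=g^q+\phi(\gamma)$. The next lemma is a version of [16, Theorem 5], whose use of a partition of unity goes back to Gunning.

**Lemma 3** *Every cocycle has an adapted primitive.*

*Proof* Choose a smooth function $\chi$ whose translates have locally finite supports and satisfy $\sum_{\gamma\in\overline\Gamma}\chi(\gamma z)=1$. The cocycle relation shows that
$$G_0(z)=-\sum_{\gamma\in\overline\Gamma}\chi(\gamma z)\,\phi(\gamma)(z)$$
satisfies $dG_0=\phi$.

Let $q$ run through representatives of the cusps. By Proposition 1 there is $g^q\in\mathcal P$ with $dg^q(\sigma_q)=\phi(\sigma_q)$. Then $G_0-g^q$ is $\sigma_q$-invariant. Choose horodiscs at these cusps whose distinct translates are disjoint. Let $\chi_q$ be a smooth function of $\operatorname{Im}A_q^{-1}z$ that is supported in the horodisc at $q$ and equals $1$ on a smaller one. Then
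$$G=G_0-\sum_q\ \sum_{\gamma\in\langle\sigma_q\rangle\backslash\overline\Gamma}\big(\chi_q(G_0-g^q)\big)\big|\gamma$$
satisfies $dG=\phi$ and equals $g^q$ on the smaller horodisc. The relation $dG=\phi$ gives the required property at the other cusps. □

**Proposition 2** *If $G$ is an adapted primitive of $\phi$, then $(f,\phi)=[f,\bar\partial G]$ for all $f\in\widehat S$. Consequently $(f,\phi)$ is independent of $\mathcal F$ and depends only on the class of $\phi$.*

*Proof* Cut off each cuspidal vertex $q$ of $\mathcal F$ by a horocyclic arc inside a horodisc on which $G=g^q$. By Stokes' theorem, $[f,\bar\partial G]$ is the integral of $\langle f,G\rangle\,dz$ over the boundary of the truncated polygon. If the arc at $q$ runs from $a$ to $b$, then by Lemma 2(a) it contributes $\big(\int_a^q-\int_b^q\big)\langle f,g^q\rangle\,dz$. Hence
$$[f,\bar\partial G]=\sum_m\Big(\int_{s_m}-\int_{\alpha_ms_m}\Big)\langle f,G\rangle\,dz,$$
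where an end at $q$ is interpreted by (6) with $h=g^q$. By (1) and Lemma 2(b), the $m$-th term is $\int_{s_m}\langle f,G-G|\alpha_m\rangle\,dz$. This proves the formula.

A coboundary $dF$ has the holomorphic adapted primitive $F$, so it pairs to zero. □

**Proposition 3** *For every non-zero $f\in\widehat S$ there is a cocycle $\phi$ with $(f,\phi)\neq0$.*

*Proof* Suppose that $\phi'$ is such a cocycle for a subgroup $\Gamma'$ of finite index, with adapted primitive $G'$. Form $G=\operatorname{Tr}G'$ using fixed coset representatives. Then $\phi=dG$ has values in $\mathcal P$, and $G$ is an adapted primitive of it. Unfolding the area integral gives $(f,\phi)_\Gamma=(f,\phi')_{\Gamma'}$. So we may assume that $\Gamma$ is torsion-free.

*Case 1: $\Gamma$ has cusps.* Choose $\mathcal F$ with all its vertices at cusps. The $\alpha_m$ then generate $\overline\Gamma$ freely, so the values $\phi(\alpha_m)\in\mathcal P$ can be prescribed arbitrarily. Suppose that $f$ pairs to zero with every cocycle. Then
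$$\int_{s_1}\langle f,h\rangle\,dz=0\qquad\text{for all }h\in\mathcal P.\tag{8}$$

Choose disjoint closed horodiscs at the two ends of $s_1$, and let $s$ be the segment of $s_1$ between them. Let $K$ be the closure in $\mathbb C$ of the union of $s$ and the two horodiscs. The set $\mathbb C\setminus K$ is connected and contains the lower half plane. The left side of (8) is the ordinary integral over $s$ plus six integrals over paths in the two horodiscs.

Fix $v\in V$, and insert $h(z)=v/(z-\xi)$ in these seven integrals, where $\xi\notin K$. This function is bounded on $K$, locally uniformly in $\xi$. So the sum $C(\xi)$ of the integrals is holomorphic on $\mathbb C\setminus K$. For $\operatorname{Im}\xi<0$ we have $h\in\mathcal P$, so $C(\xi)=0$ by (8). Hence $C$ vanishes identically.

By the Plemelj formula, the jump of $C$ across an interior point $\xi$ of $s$ is $\pm2\pi i\langle f(\xi),v\rangle$. As $v$ is arbitrary, $f$ vanishes on $s$. Thus $f=0$, a contradiction.

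*Case 2: $\Gamma$ is cocompact.* Summing the translates of a suitable bump function gives $\omega\in\mathcal D$ with $[f,\omega]\ne0$. Under each element of a finite generating set, $y\|\omega\|$ changes by a bounded factor. Every $z$ can be moved into a fixed compact set by $O(\log\mu(z))$ generators. Hence $\omega$ is bounded by a power of $\mu$.

Put $\zeta=(z-i)/(z+i)$, so that $\mu\asymp(1-|\zeta|^2)^{-1}$. Then $\omega\,d\bar z=\omega_1\,d\bar\zeta$ with $|\omega_1|\ll(1-|\zeta|^2)^{-N}$ for some positive integer $N$. We use the standard weighted Cauchy integral
$$G=\frac1\pi\int_{|\xi|<1}\Big(\frac{1-|\xi|^2}{1-\zeta\bar\xi}\Big)^N\frac{\omega_1(\xi)}{\zeta-\xi}\,dA(\xi),$$
where $dA$ is Lebesgue measure. The weight is holomorphic in $\zeta$ and equals $1$ at $\zeta=\xi$, so $G$ is smooth and $\bar\partial G=\omega$. Moreover $|G|\ll(1-|\zeta|)^{-N}$. Therefore $\phi=dG$ has values in $\mathcal P$, and $(f,\phi)=[f,\omega]\neq0$. □

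## 3 The duality theorem

It remains to show that a cocycle orthogonal to $\widehat S$ is a coboundary. We begin with a criterion for membership in $\mathcal P$.

For unitary multipliers, criteria of this kind rest on Eichler's word length estimate [8]; see [11] and [16, Proposition 4]. In our setting the powers of $M_q$ may grow exponentially. The following condition ensures that they are applied only to vectors on which they grow polynomially.

**Definition 5** A $\sigma_q$-invariant function $u$ is *tame at $q$* if, for large $y$, the function $u_q$ is holomorphic, takes values in $V_q^0$, and is bounded by a power of $y$ for bounded $x$.

**Proposition 4** *Let $\Gamma$ be any finitely generated Fuchsian group. Let $F:\mathcal H\to V$ be holomorphic with $dF(\gamma)\in\mathcal P$ for all $\gamma\in\Gamma$. Assume that:*

(a) *for every cusp $q$ there is $g\in\mathcal P$ such that $F-g$ is $\sigma_q$-invariant and tame at $q$;*

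(b) *every point of $\mathbb R\cup\{\infty\}$ outside the limit set has a neighbourhood in which $\|F\|\ll\mu^N$ for some $N$.*

*Then $F\in\mathcal P$.*

*Proof* Call $z\in\mathcal H$ *good* for the constants $C,N>0$ if either $\|F\|(z)\le C\mu(z)^N$, or there is $z'\in\mathcal H$ with
$$\Lambda:=\frac{\mu(z)}{\mu(z')}\ge2,\qquad\|F\|(z)\le\Lambda^N\|F\|(z')+C\mu(z)^N.\tag{9}$$
This property persists when $C$ and $N$ increase.

We claim that every boundary point $\xi$ has a neighbourhood whose points in $\mathcal H$ are all good for some fixed $C,N$. Outside the limit set this is (b). By [1], every limit point of a finitely generated Fuchsian group is a cusp or is conical. The latter means that the geodesic ray from $i$ to $\xi$ passes within a bounded distance of infinitely many points of $\Gamma i$.

Let $\xi$ be conical, and choose such a point $\gamma^{-1}i$ sufficiently far along the ray. Then $\operatorname{dist}(\gamma^{-1}i,z)\le\operatorname{dist}(i,z)-2$ for all $z$ near $\xi$. For these $z$ we have $\mu(\gamma z)\le\mu(z)/2$. By (2) and $F=F|\gamma-dF(\gamma)$,
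$$\|F\|(z)\le C_\gamma\|F\|(\gamma z)+\|dF(\gamma)\|(z).$$
This gives (9) with $z'=\gamma z$, once $C$ and $N$ are large enough and $2^N\geq C_\gamma$.

Let $\xi=q$ be a cusp, and put $u=F-g$ as in (a). Since $u$ is holomorphic on $\mathcal H$, the identity theorem shows that $u_q$ takes values in $V_q^0$ *on all of $\mathcal H$*. For $z=A_qw$, put $m=\lfloor\operatorname{Re}w\rfloor$. Then
$$|u_q(w)|=|M_q^mu_q(w-m)|\ll(1+|m|)^n\,|u_q(w-m)|.\tag{10}$$
If $\operatorname{Im}w\ge1$, then (10) and tameness bound $\|F\|(z)$ by a constant times a power of $\mu(z)$.

If $\operatorname{Im}w<1$ and $|w|$ is large, put $z'=A_q(w-m)$. We have $\mu(w-m)\le3/\operatorname{Im}w$ and $\mu(w)\ge(\operatorname{Re}w)^2/\operatorname{Im}w$, so $\Lambda\gg m^2$. For large $|w|$, it follows from (2) and (10) that $\Lambda\geq2$ and $\|u\|(z)\le\Lambda^n\|u\|(z')$. Therefore
$$\|F\|(z)\le\Lambda^n\|F\|(z')+\Lambda^n\|g\|(z')+\|g\|(z).$$
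If $N\ge n$ and $g\in\mathcal P_N$, the last two terms are $O(\mu(z)^N)$. This proves the claim.

Finitely many of these neighbourhoods cover the boundary, and $F$ is bounded on the remaining compact set. So all points of $\mathcal H$ are good for a single pair $C,N$. Let $B_R$ be the maximum of $\|F\|\mu^{-N-1}$ on the compact set $\{\mu\le R\}$. Dividing the two alternatives by $\mu(z)^{N+1}$ gives $B_R\le B_R/2+C$. Thus $B_R\le2C$ for every $R$, and $F\in\mathcal P_{N+1}$. □

### 3.1 Vector bundles and Serre duality

For the rest of Sect. 3, $\Gamma$ is cofinite. Let $X$ be the compact Riemann surface obtained by adding the cusps to $\Gamma\backslash\mathcal H$. For each integer $k\ge0$ we define two sheaves on $X$.

- The sections of $\mathcal E_k$ are the invariant holomorphic functions $F$ such that, at each cusp, $\tilde F_q$ is holomorphic at $t=0$ and $(1-\pi_q^0)\tilde F_q=O(t^k)$.
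- The sections of $\mathcal S_k$ are the invariant holomorphic functions $f$ such that, at each cusp, $\langle\tilde f_q,v\rangle$ is $O(t)$ for $v\in V_q^0$ and $O(t^{1-k})$ for $v\in V_q^+\oplus V_q^-$.

Both are locally free of rank $n$. This is clear except at an elliptic point, say of order $e$. There one diagonalises the action of the stabiliser in a disc coordinate $\zeta$, and the stalk becomes a sum of $n$ modules $\zeta^{a}\mathbb C\{\zeta^e\}$. If $\Gamma$ is torsion-free, then (1) and (4) show that
$$\mathcal S_k=\mathcal E_k^\vee\otimes\Omega_X^1.\tag{11}$$
By Lemma 1 we have $H^0(X,\mathcal S_0)=S$, and $H^0(X,\mathcal S_k)\subseteq\widehat S$ for all $k$.

**Lemma 4** *The space $S$ is finite-dimensional. If $\rho$ is expanding, then $\widehat S$ is infinite-dimensional.*

*Proof* The first statement holds because $X$ is compact. For the second, note that
$$\deg\mathcal S_k=\deg\mathcal S_0+k\sum_q(n-\dim V_q^0),$$
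where the sum is over the cusps of $X$. If $\rho$ is expanding, this tends to infinity with $k$. By the Riemann–Roch theorem, so does $\dim H^0(X,\mathcal S_k)$. □

We use Serre duality [20] in the following form. *A smooth $(0,1)$-form with values in a holomorphic vector bundle $\mathcal E$ on $X$ is $\bar\partial$-exact if and only if its integral against every element of $H^0(X,\mathcal E^\vee\otimes\Omega^1_X)$ is zero.*

**Proposition 5** *Let $\omega\in\mathcal D$ satisfy $[f,\omega]=0$ for all $f\in\widehat S$. Then $\omega=\bar\partial u$ for a smooth invariant function $u$ that is tame at every cusp.*

*Proof* First let $\Gamma$ be torsion-free. Since $\omega$ vanishes near the cusps, $\omega\,d\bar z$ is a smooth $(0,1)$-form with values in $\mathcal E_k$ for every $k$. Let $U_k$ be the set of smooth sections $u$ of $\mathcal E_k$ with $\bar\partial u=\omega$. By (11) and Serre duality, $U_k$ is non-empty. It is an affine space over the finite-dimensional space $H^0(X,\mathcal E_k)$.

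Near the cusps, the elements of $U_k$ are holomorphic sections. So, as sets of functions on $\mathcal H$,
$$U_0\supseteq U_1\supseteq U_2\supseteq\cdots.$$
A descending chain of non-empty finite-dimensional affine spaces is eventually constant. Choose $u$ in the intersection. Then $\tilde u_q$ is holomorphic near $t=0$, and $(1-\pi_q^0)\tilde u_q$ vanishes there to infinite order. So $\tilde u_q$ takes values in $V_q^0$ near $t=0$, and $u$ is tame by (5).

In general, take a torsion-free subgroup $\Gamma'$ of finite index. For $f\in\widehat S(\Gamma')$ we have $[f,\omega]_{\Gamma'}=[\operatorname{Tr}f,\omega]_\Gamma=0$. So there is a solution $u'$ for $\Gamma'$. Then $u=[\Gamma:\Gamma']^{-1}\operatorname{Tr}u'$ is $\Gamma$-invariant and satisfies $\bar\partial u=\omega$. It is tame because $V^0_{\delta q}=\rho(\delta)V_q^0$ for $\delta\in\Gamma$. □

*Proof (of Theorem 2)* Non-degeneracy in the first variable is Proposition 3.

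Suppose that $(f,\phi)=0$ for all $f\in\widehat S$, and let $G$ be an adapted primitive of $\phi$. By Propositions 2 and 5, $\bar\partial G=\bar\partial u$ with $u$ invariant and tame. The function $F=G-u$ is holomorphic, and $dF=\phi$. On a horodisc at any cusp $q$ we have $F-g^q=-u$. So $F-g^q$ is $\sigma_q$-invariant, by the identity theorem, and tame at $q$. Condition (b) of Proposition 4 is empty for cofinite groups. Hence $F\in\mathcal P$, and $\phi$ is a coboundary. This proves (i).

If $\rho$ is non-expanding, then $V_q^0=V$ for all $q$. So $\widehat S=S$, which is finite-dimensional, and (ii) follows from (i). If $\rho$ is expanding, then (i) embeds the infinite-dimensional space $\widehat S$ in the dual of the cohomology. Together with Lemma 4 this proves (iii). □

### 3.2 Consequences and examples

**Corollary 1** *Let $\infty$ be a cusp of $\Gamma$, let $r<2$ be real and let $\rho$ be unitary. Knopp's map $f\mapsto[\phi_f]$, where*
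$$\phi_f(\gamma)(z)=\overline{\int_{\gamma^{-1}\infty}^{\infty}f(\tau)(\tau-\bar z)^{-r}\,d\tau},$$
*is an antilinear isomorphism $S_{2-r}(\Gamma,\overline\rho)\to H^1_{r,\rho}(\Gamma,\mathcal P)$. This includes $r=1$.*

*Proof* Here $\rho^\vee=\overline\rho$. For all $r<2$, the number $(f_1,\phi_{f_2})$ is a fixed non-zero multiple of the Petersson product of $f_1$ and $f_2$ [16, §§2, 4.1]. So the map is injective. The dimensions agree by Theorem 2(ii). □

**Corollary 2** *If $r\notin\mathbb R$, then every multiplier system of weight $r$ is expanding, and $H^1_{r,\rho}(\Gamma,\mathcal P)$ is infinite-dimensional.*

*Proof* It suffices to prove the first statement for torsion-free $\Gamma$. A non-zero meromorphic section $h$ of $\det\mathcal E_0$ is a scalar meromorphic form of weight $nr$. The differential $\big(h'/h+nr/(2iy)\big)dz$ is $\Gamma$-invariant. Away from its poles, its exterior derivative is $-\frac{inr}{2}\,y^{-2}dx\wedge dy$. Stokes' theorem gives the valence formula
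$$\frac{nr}{4\pi}\operatorname{area}(\Gamma\backslash\mathcal H)=\sum_{z\in\Gamma\backslash\mathcal H}\operatorname{ord}_zh+\sum_q\big(\operatorname{ord}_{t=0}\tilde h_q+\operatorname{tr}L_q\big).$$
If $\rho$ is non-expanding, the right side is real, and hence so is $r$. □

*Example 1* Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $r\notin\mathbb R$, and let $\rho$ be the multiplier system of $\eta^{2r}$. Then $M_\infty=e^{\pi ir/6}$, so there is no condition at the cusp. If $J$ is the modular invariant, then
$$\widehat S=\{\eta^{-2r}J'\,\Phi(J):\Phi\text{ entire}\}.$$
A cocycle is a coboundary if and only if it pairs to zero with all these forms.

*Example 2* For non-unitary $\rho$, the isomorphism of Theorem 1 can fail even though the duality holds. Let $\Gamma=\Gamma_0(11)$, so that $X$ is a complex torus with coordinate $w$. Let $\lambda:\Gamma\to\mathbb C$ be the period homomorphism of $dw$. Take $r=0$ and $\rho=e^{a\lambda}$ with $a\neq0$ small.

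The space $S_2(\Gamma,\rho^\vee)$ is spanned by $e^{-aw}dw$, so $\dim H^1_{0,\rho}(\Gamma,\mathcal P)=1$. If $h(w)\,dw$ lies in $S_2(\Gamma,\overline\rho)$, then $he^{-aw}$ is entire with doubly periodic absolute value, hence constant. Its multiplier $e^{\overline{a\lambda}-a\lambda}$ is non-trivial, so $h=0$. Thus $S_2(\Gamma,\overline\rho)=0$.

*Remark 1* For expanding $\rho$, Theorem 2(i) cannot be strengthened to an isomorphism of the cohomology with the continuous dual of $\widehat S$, for the topology of locally uniform convergence. Choose a cusp $q$, a vector $v\notin V_q^0$ and a non-elliptic point $z_0$. We show that no cocycle $\phi$ satisfies $(f,\phi)=2\pi i\langle f(z_0),v\rangle$ for all $f\in\widehat S$.

Suppose that $\phi$ does, and let $G$ be an adapted primitive. Let $P$ be the sum of the $\overline\Gamma$-translates of $\chi(z)v/(z-z_0)$, where $\chi$ is a cut-off with small support that equals $1$ near $z_0$. Extended by zero at the poles, $\bar\partial P$ lies in $\mathcal D$, and Stokes' theorem gives $[f,\bar\partial P]=-2\pi i\langle f(z_0),v\rangle$. By Proposition 5 there is a tame $u$ such that $G+P-u-g^q$ is meromorphic. This function takes values in $V_q^0$ on a horodisc, and hence everywhere. But its residue at $z_0$ is $v$, a contradiction.

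## 4 Groups of infinite covolume

*Proof (of Theorem 3)* If $\Gamma$ is elementary, then $\overline\Gamma$ has a subgroup of finite index that is trivial or generated by one parabolic or hyperbolic element. So the cohomology vanishes by Proposition 1. From now on $\Gamma$ is non-elementary.

*Case 1: $\Gamma$ is finitely generated and $\rho$ is non-expanding.* We may assume that $\Gamma$ is torsion-free. Then $\Gamma\backslash\mathcal H$ consists of a compact part and finitely many cusps and funnels, with at least one funnel.

Each funnel is the quotient of a half plane $A\{0<\arg z<\pi/2\}$ by its stabiliser, and distinct translates of these half planes are disjoint. In the coordinate given by $A$, a generator $\sigma$ of the stabiliser acts on functions by $u(z)\mapsto M^{-1}u(\lambda z)$, with $\lambda>1$ and $M$ constant. Every boundary point outside the limit set is equivalent to a point of one of the intervals $A(0,\infty)$.

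Let $\phi$ be a cocycle. For each funnel, Proposition 1 gives $g\in\mathcal P$ with $dg(\sigma)=\phi(\sigma)$. We repeat the construction of Lemma 3, using in addition a cut-off depending on $\arg z$ in each funnel. The result is an adapted primitive $G$ that equals the corresponding $g$ on each sector $A\{0<\arg z<\pi/4\}$. In particular, $\bar\partial G$ has compact support mod $\Gamma$.

Add the cusps to $\Gamma\backslash\mathcal H$, and enlarge each funnel to $\{|\arg z|<\pi/2\}/\lambda^{\mathbb Z}$. This gives a connected non-compact Riemann surface $X$. The bundle $\mathcal E_0$ is defined at the cusps as before, and it extends over the enlarged funnels by the rule $u(\lambda z)=Mu(z)$.

A non-compact Riemann surface is Stein, so $H^1(X,\mathcal E_0)=0$. Hence, after extending $\bar\partial G$ by zero, there is a smooth section $u$ on $X$ with $\bar\partial u=\bar\partial G$. It is tame at the cusps because $V_q^0=V$. Moreover, $u|_rA$ extends continuously to $(0,\infty)$.

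The holomorphic function $F=G-u$ therefore satisfies condition (a) of Proposition 4, and it satisfies (b) on the intervals $A(0,\infty)$. The relation $dF=\phi$ carries (b) to their translates. Thus $F\in\mathcal P$, and $\phi$ is a coboundary.

*Case 2: $\Gamma$ is finitely generated and $\rho$ is expanding.* In the standard presentation of $\overline\Gamma$, use the long relation to eliminate one hyperbolic boundary generator. This gives a free product $\overline\Gamma=\langle\sigma_q\rangle*\Delta$ with $V_q^0\ne V$ and $\Delta\neq1$. Fix $1\ne\delta\in\Delta$. For $h\in\mathcal P$, let $\phi_h$ be the cocycle that equals $dh$ on $\langle\sigma_q\rangle$ and vanishes on $\Delta$.

Suppose that $\phi_h=dF$ with $F\in\mathcal P$. Then $h=F+b$, where $F|\delta=F$ and $b|\sigma_q=b$. Since $b\in\mathcal P$, the vectors $M_q^mb_q(z)=b_q(z+m)$ grow at most polynomially as $m\to\pm\infty$. So $b$ takes values in $V_q^0$.

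Choose $z_0$ with trivial stabiliser, and put $z_{2l+1}=\sigma_qz_{2l}$ and $z_{2l+2}=\delta z_{2l+1}$. These points are distinct, by the normal form in a free product. Consider values at the $2m$ points $z_0,\dots,z_{2m-1}$. Those of $F$ are determined by its values at $z_0$ and at the $m$ points of odd index. Those of $b$ are determined by its values at the $m$ points of even index. So the values of $h$ lie in a fixed subspace of $V^{2m}$ of dimension at most
$$(m+1)n+m(n-1)=2mn-(m-n).$$
Evaluation $\mathcal P\to V^{2m}$ is onto, by polynomial interpolation. Hence the kernel of $h\mapsto[\phi_h]$ has codimension at least $m-n$. As $m$ is arbitrary, the cohomology is infinite-dimensional.

*Case 3: $\Gamma$ is not finitely generated.* A Fuchsian group in $\mathrm{PSL}_2(\mathbb R)$ with non-compact quotient is a free product of cyclic groups [15]. So $\overline\Gamma$ is the free product of non-trivial cyclic groups $\langle c_l\rangle$ for $l\geq1$.

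For each $l$ choose $h_l\in\mathcal P$ with $dh_l(c_l)\notin\mathcal P_l$. For example, take $h_l=(z-\xi)^{-K}v$, where $v\ne0$, $\xi$ is real, $c_l\xi\notin\{\xi,\infty\}$ and $K$ is large. Every sequence $(a_l)$ of complex numbers then defines a cocycle that equals $a_l\,dh_l$ on $\langle c_l\rangle$.

A coboundary takes all its values in a single $\mathcal P_N$. So this cocycle can be a coboundary only if $a_l=0$ for all large $l$. The space of all sequences modulo the finitely supported ones is infinite-dimensional, and hence so is the cohomology. □
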